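# Calabi–Yau threefolds with special symmetry

Claude

*Autonomous unpublished manuscript*

## Introduction

A finite group of symplectic automorphisms of a K3 surface has no non-abelian composition factors other than $A_5$, $L_2(7)$ and $A_6$ (Mukai [Mu]). Frantzen [Fr] showed that a large such group determines the surface, up to at most two possibilities, when it is one of Mukai's maximal groups and commutes with an antisymplectic involution having fixed points. Her method is to divide by the involution and run the equivariant minimal model program. She suggests adapting it to higher dimensions.

For complex K3 surfaces all finite group actions have since been classified by lattice theory [BH]. For Calabi–Yau threefolds there is no classification of the varieties to start from. The classifications known to us treat particular families, such as quintics [OY], or involutions in Picard rank one [Le]. Here we prove a classification valid for all Calabi–Yau threefolds.

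By a *Calabi–Yau threefold* we mean a normal complex projective threefold $X$ with canonical singularities, $K_X\sim 0$ and $H^1(X,\mathcal O_X)=0$. As for surfaces, we call an automorphism *symplectic* if it preserves the holomorphic volume form. A *section* of a group is a quotient of a subgroup. Simple groups are always non-abelian.

Two threefolds play a special role.

* $X_{A_7}$ is the double cover of $\mathbb P^3$ branched along the unique $A_7$-invariant octic.
* $X_{L_2(11)}$ is the double cover of the $L_2(11)$-symmetric Fano threefold $V_{14}\subset\mathbb P^9$, branched along its unique invariant quadric section.

We show that both are smooth and simply connected, with $(h^{1,1},h^{2,1})=(1,149)$ and $(1,59)$ respectively.

**Theorem 1.** *Let $G$ be a finite group of symplectic automorphisms of a Calabi–Yau threefold $X$, centralized by a nonsymplectic automorphism $\sigma$ of finite order.*

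1. *Every simple section of $G$, in particular every non-abelian composition factor, is one of*
$$A_5,\quad L_2(7),\quad A_6,\quad L_2(11),\quad A_7 .$$
*All five occur on smooth simply connected threefolds.*
2. *If $S=A_7$ or $S=L_2(11)$ is a section of $G$, then $G\cong S$, the threefold $X$ is equivariantly isomorphic to $X_S$, and $\sigma$ is the covering involution.*

Equivariance is understood up to automorphisms of $S$. All five groups lie in the Mathieu group $M_{22}$. The theorem also restricts groups for which nothing is assumed to commute.

**Theorem 2.** *Let $\Gamma$ be a finite group of automorphisms of a Calabi–Yau threefold which does not preserve the volume form. Then no non-abelian composition factor of $\Gamma$ has trivial outer automorphism group. No composition factor is $A_n$ with $n\ge 9$, or a sporadic group other than possibly $M_{12}$, $M_{22}$, $J_2$.*

Our main input is Prokhorov's classification of simple groups acting on rationally connected threefolds [Pr], extended to quasi-simple and almost simple groups in [BCDP] and [Fu]. Two difficulties remain. The quotient $X/\sigma$ need not be uniruled. If it is, its Mori reduction may a priori lose track of the branch surface, a difficulty which already arises for $L_2(7)\times C_3$ in [Fr, Chapter 6].

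We remove the first by counting singular points (Section 1). For the second we prove that the reduction is an isomorphism (Sections 2, 3 and 5). The tool is to double the boundary and apply Nadel vanishing. This technique comes from the proofs of equivariant birational rigidity in [CS1] and [BCDP], where it is applied to mobile linear systems.

Group-theoretic data are taken from [At].

## 1. Finite group actions on Calabi–Yau threefolds

This section describes the two kinds of quotients that we use. Call a simple group *large* if it is not $A_5$, $L_2(7)$ or $A_6$. We quote the following from [Pr, §§1, 3, 4].

**(F1)** A large simple group does not act faithfully on a rational curve or surface. If it acts faithfully on a terminal threefold, it has no fixed point.

**(F2)** The nontrivial transitive actions of large simple groups on at most 16 points have the following degrees: $n$ for $A_n$; also 15 for $A_7$ and $A_8$; 9 for $L_2(8)$; 11 and 12 for $L_2(11)$ and $M_{11}$; 12 for $M_{12}$; 13 for $L_3(3)$; 14 for $L_2(13)$.

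### 1.1. Symplectic quotients

**Lemma 1.1.** *Let $N$ be a finite group of symplectic automorphisms of a Calabi–Yau threefold $X$. Then $X\to X/N$ is étale in codimension one, and $X/N$ is a Calabi–Yau threefold.*

*Proof.* A nontrivial element fixing a surface pointwise has determinant $\neq1$ at a general point of that surface, so it is not symplectic. Hence the volume form descends to a generator of the canonical sheaf of $X/N$. The quotient is klt with Cartier canonical class, and therefore canonical. Finally $H^1(\mathcal O_{X/N})=H^1(\mathcal O_X)^N=0$. ∎

### 1.2. Nonsymplectic quotients

Consider the following situation.

**(∗)** *$S\times C_m$ acts faithfully on a Calabi–Yau threefold $X$, where $S$ is a large simple group, $m\geq2$, and $C_m$ acts faithfully on the volume form.*

Put $Y=X/C_m$. If $D_i$ are the branch surfaces and $m_i$ the ramification orders, then
$$K_Y+\Delta\sim_{\mathbb Q}0,\qquad \Delta=\sum(1-1/m_i)D_i .$$
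Running the equivariant minimal model program over $Y$ on an equivariant resolution gives $\hat Y\to Y$. Here $\hat Y$ is terminal, its invariant Weil divisors are $\mathbb Q$-Cartier, and $K_{\hat Y}$ is nef over $Y$. Write $K_{\hat Y}+\hat\Delta$ for the pull-back of $K_Y+\Delta$. By the negativity lemma $\hat\Delta$ is effective.

**Proposition 1.2.** *In situation* (∗) *we have $\hat\Delta\ne0$.*

*Proof.* The equality $\hat\Delta=0$ holds exactly when $Y$ is not uniruled. In that case $X/C_p$ is not uniruled either, for any prime $p\mid m$. So assume that $m=p$ is prime and $\hat\Delta=0$.

Then $pK_{\hat Y}\sim0$. Serre duality gives $H^2(\mathcal O_X)=0$, and $H^3(\mathcal O_X)$ has no $C_p$-invariants. Hence $\chi(\mathcal O_{\hat Y})=1$. Reid's formula [Re] reads
$$24\chi(\mathcal O)=-K\cdot c_2+\sum(r-1/r),$$
where the sum runs over the basket. Every $r$ equals $p$, so the basket has $24p/(p^2-1)$ elements. Thus $p=2,3,5$, and the basket has 16, 9 or 5 elements respectively.

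The group $S$ permutes the non-Gorenstein points and preserves their contributions to the basket. By (F1) it fixes none of them. So 16, 9 or 5 is a sum of degrees from (F2), with repetitions allowed. This leaves $A_8$, $A_{16}$, $A_9$ and $L_2(8)$, with orbits of length 8, 16, 9 and 9 respectively.

In the first three cases a point is fixed by $A_7$, contrary to (F1). In the last case a non-Gorenstein point is fixed by $C_2^3\rtimes C_7$. The normalization of $\hat Y$ in $\mathbb C(X)$ is the index one cover, and it has a single point above the given one. The tangent space there has dimension at most 4. But a faithful representation of $C_2^3\rtimes C_7$ has dimension at least 7. ∎

## 2. Equivariant Mori reduction

By Proposition 1.2, $K_{\hat Y}\equiv-\hat\Delta$ is not pseudo-effective. The $S$-equivariant minimal model program therefore yields a birational contraction $\hat Y\dashrightarrow V$ and an $S$-Mori fibre space $V\to T$.

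**Lemma 2.1.** *The base $T$ is a point.*

*Proof.* Otherwise the general fibre is a rational curve or surface. By (F1), $S$ then acts faithfully on $T$, and $T$ is not rational. Since $X$ dominates $T$, a resolution of $T$ has irregularity zero. So $T$ is a non-ruled surface.

The general fibres of $X\dashrightarrow T$ have no rational components. Subadditivity of Kodaira dimension for families of curves [Vi] gives $\kappa(T)=0$. Hence the minimal model of $T$ is a K3 or Enriques surface. Then $S$, or a perfect central extension of $S$, acts faithfully on a K3 surface. This action is symplectic, which contradicts Mukai's theorem. ∎

**Theorem 2.2** (Prokhorov [Pr, Theorem 1.5]). *Let $V$ be a terminal Fano threefold with a faithful action of a large simple group $S$ and $\operatorname{rk}\mathrm{Cl}(V)^S=1$. Then $(V,S)$ is in the following table.*

| $S$ | $V$ | $\iota$ | $h$ |
|---|---|---|---|
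| $A_7$ | $\mathbb P^3$ | 4 | 56 |
| $A_7$ | $V_6=\{\sum x_i=\sum x_i^2=\sum x_i^3=0\}\subset\mathbb P^6$ | 1 | 20 |
| $\mathrm{PSp}_4(3)$ | $\mathbb P^3$ | 4 | 56 |
| $\mathrm{PSp}_4(3)$ | the Burkhardt quartic $V_4\subset\mathbb P^4$ | 1 | 15 |
| $L_2(8)$ | a linear section $V_{12}\subset\mathbb P^8$ of the spinor tenfold | 1 | 35 |
| $L_2(11)$ | the Klein cubic $V_3\subset\mathbb P^4$ | 2 | 34 |
| $L_2(11)$ | a linear section $V_{14}\subset\mathbb P^9$ of $\mathrm{Gr}(2,6)$ | 1 | 40 |

Here $H$ is the hyperplane class, $-K_V=\iota H$, and $h=h^0(V,L)$ for $L=(\iota+1)H$. All seven threefolds are Gorenstein and projectively normal, with $\mathrm{Cl}(V)^S=\mathbb ZH$. All except $V_4$ are smooth.

## 3. Invariant surfaces, curves and points

This section shows that invariant divisors on these threefolds have very mild singularities.

Let $Z\subset V$ be the $S$-orbit of a point, or the orbit of a smooth curve whose distinct translates are disjoint. In the second case let $g$ and $d$ be the genus and degree of the curve. Call $Z$ *admissible* if $H^0(V,L)\to H^0(Z,L)$ is surjective and, for curves, $2g-2\le\iota d$.

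**Proposition 3.1.** *Let $(V,S)$ be as in Theorem 2.2.*

*(a) There is no invariant divisor in $|kH|$ for $0<k\le2\iota$, with two exceptions. For $(\mathbb P^3,A_7)$ and for $(V_{14},L_2(11))$ there is exactly one, denoted $B$, and $B\sim-2K_V$.*

*(b) There is no admissible orbit.*

We begin with remarks common to all cases. Since $S$ is perfect, an invariant divisor is cut out by an invariant polynomial for a perfect central extension of $S$.

Suppose an admissible $Z$ has $r$ components. If they are points, then $1<r\le h$. If they are curves, then
$$rn\le h,\qquad n=(\iota+1)d-g+1\ \ge\ (\iota/2+1)d. \tag{1}$$
We have $n=\iota+2$ for lines, and $n\ge\iota+4$ for all other curves.

If $r=1$, then $S$ acts faithfully on the curve by (F1). Hence
$$2\le g\le 1+\iota d/2,\qquad d\le 2h/(\iota+2). \tag{2}$$
A linearized line bundle on such a curve has an invariant rational section. Its degree is therefore an integral combination of orbit lengths.

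We now go through the four groups.

### 3.1. The group $A_7$

The conjugacy classes of $A_7$ have sizes $1,105,70,280,630,504,210,360,360$. In the four-dimensional representation of $2.A_7$ their eigenvalues are, up to sign and in this order:

* $(1,1,1,1)$, $(i,i,-i,-i)$, $(\omega,\omega,\bar\omega,\bar\omega)$ and $(1,1,\omega,\bar\omega)$, where $\omega=e^{2\pi i/3}$;
* the primitive 8th roots, the primitive 5th roots and the primitive 12th roots of unity;
* $(1,\zeta_7,\zeta_7^2,\zeta_7^4)$ and its conjugate.

Molien's formula gives $0,0,0,1$ invariants in degrees $2,4,6,8$, and there are none in odd degree. On $V_6$ there is no invariant hyperplane, and the only invariant quadric contains $V_6$. This proves (a).

**Lemma 3.2.** *A subgroup of $A_7$ of order at least 15 which fixes a point of $\mathbb P^3$ is isomorphic to $C_7\rtimes C_3$.*

*Proof.* A Klein four-group lifts to a quaternion group containing $-1$, which has no eigenvector. So the subgroup has cyclic Sylow 2-subgroups, of order at most 4, and hence a normal 2-complement. Unless it is $C_7\rtimes C_3$, it contains $C_5$ or $C_3^2$ together with an involution inverting that group. Neither $C_5$ nor $C_3^2$ fixes a nonzero vector, so the involution preserves none of their eigenlines. ∎

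Thus all orbits in $\mathbb P^3$ have length at least 120. On $V_6$ an orbit of length at most 20 would have stabilizer $A_6$ or $L_2(7)$. The only $A_6$-fixed point of $\mathbb P^5$ is real, so it is not on $V_6$. The group $L_2(7)$ acts irreducibly on $\mathbb C^6$.

For curves with $r>1$, (1) leaves only $V=\mathbb P^3$, $r=7$, $d\le2$. This is impossible because $2.A_6$ acts irreducibly on $\mathbb C^4$.

For $r=1$, (2) gives $d\le18$ and $g\le37$. By Riemann–Hurwitz the signature must be $(2,3,7)$. Then all orbit lengths are divisible by 60. As $2H$ is linearized, $60\mid 2d$, a contradiction.

### 3.2. The group $\mathrm{PSp}_4(3)$

After adding scalars, the representations on $\mathbb C^4$ and $\mathbb C^5$ are the reflection groups $G_{32}$ and $G_{33}$ of [ST]. Their degrees are $12,18,24,30$ and $4,6,10,12,18$. Each has a single orbit of mirrors, of length 40 and 45 respectively. A semi-invariant which is not invariant vanishes on all mirrors. This proves (a).

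Proper subgroups have index at least 27. So (1), (2) and the Hurwitz bound $|S|\le84(g-1)$ exclude curves on both threefolds. Points on $V_4$ are excluded since $h=15$.

The proper subgroups of index at most 56 are the five classes of maximal subgroups. Four of them lift to groups acting irreducibly on $\mathbb C^4$. The fifth is $3^{1+2}\rtimes \mathrm{SL}_2(3)$, and it gives an orbit of 40 points. Its abelianization is $C_3$, so its preimage in $\mathrm{Sp}_4(3)$ acts on the fixed line by sixth roots of unity.

Choose representatives $v_1,\dots,v_{40}$ in one $\mathrm{Sp}_4(3)$-orbit. The tensor $\sum v_i^{\otimes6}$ is invariant, hence zero. Thus $\sum\ell(v_i)f(v_i)=0$ for all linear forms $\ell$ and all quintics $f$. So the 40 points impose dependent conditions on $L=5H$, and the orbit is not admissible.

### 3.3. The group $L_2(8)$

We recall the construction of $V_{12}$ from [Pr, §2]. An irreducible representation $U_9$ embeds $S$ in $\mathrm{Spin}_9\subset\mathrm{Spin}_{10}$. The spin representation splits into invariant subspaces of dimensions 7 and 9, and the second one cuts out $V_{12}$.

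An element of order 7 has trace $\zeta_7+\zeta_7^{-1}$ on $U_9$, hence trace $\zeta_7^4+\zeta_7^{-4}$ on the spin representation. Only the irreducible characters of degree 9 are irrational on such elements. So the nine-dimensional summand is irreducible, and it is real.

There is thus no invariant hyperplane in $\mathbb P^8$, and exactly one invariant quadric. The ten quadrics defining the spinor tenfold span $\mathbb C\oplus U_9$. They stay independent on $\mathbb P^8$, because $V_{12}$ is a proper linear section of an arithmetically Cohen–Macaulay variety. Hence the invariant quadric contains $V_{12}$. This proves (a).

The proper subgroups of index at most 35 are $C_2^3\rtimes C_7$, of index 9, and the dihedral group $D_{18}$, of index 28. The first does not embed in $\mathrm{GL}_3(\mathbb C)$, so it has no fixed point on $V_{12}$. The second has a single fixed point in $\mathbb P^8$, since $C_9$ acts by its regular representation. That point is real, so it is not on the invariant quadric.

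For curves with $r>1$, (1) leaves only nine lines. But $C_2^3\rtimes C_7$ has a fixed point on any line on which it acts.

For $r=1$, (2) gives $d\le23$ and $g\le12$. By Riemann–Hurwitz the signature is $(2,3,7)$ and $g=7$. All orbit lengths are divisible by 12, so $d=12$. A curve of degree 12 and genus 7 cannot span $\mathbb P^8$, whereas an invariant curve must.

### 3.4. The group $L_2(11)$

The Klein cubic lies in $\mathbb P(W)$ for an irreducible representation $W$ of dimension 5. Molien's formula gives $0,0,1,0$ invariants in degrees $1,2,3,4$. This proves (a) for $V_3$.

By [Pr, §2] there is a six-dimensional irreducible representation $U$ of $\mathrm{SL}_2(11)$ such that
$$\textstyle\bigwedge^2U=W\oplus R,\qquad V_{14}=\mathrm{Gr}(2,U)\cap\mathbb P(R).$$
The character of $R$ has values $10,2,1$ on elements of order $1,2,3$. Hence $R$ is the irreducible representation $\{x\in\mathbb C^{\mathbb F_{11}}:\sum x_j=0\}$. Here $S$ acts as the automorphism group of the biplane with blocks $i+\mathcal Q$, where $\mathcal Q=\{1,3,4,5,9\}$.

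The proper subgroups of index at most 40 are $A_5$ and $C_{11}\rtimes C_5$. Both act irreducibly on $W$. They split $R$ into irreducible summands of dimensions $1+4+5$ and $5+5$ respectively, so neither preserves a line in $\mathbb P(R)$. Since $\mathrm{SL}_2(5)$ acts irreducibly on $U$, the $A_5$-invariant vector in $R$ has rank 6, so it is not on $V_{14}$. Together with (1), this excludes points, and curves with $r>1$.

For $r=1$, (2) gives $g\le18$. But the element orders are $2,3,5,6,11$, so Riemann–Hurwitz gives $g\ge26$. This proves (b).

The only invariant quadric on $R$ is $q=\sum x_j^2$. The next lemma shows that it does not contain $V_{14}$, which completes the proof of Proposition 3.1. Put
$$y_i=\sum_{j\in i+\mathcal Q}x_j,\qquad F_1=\sum x_j^3,\qquad F_2=\sum y_i^3 .$$

**Lemma 3.3.** *For one of the two square roots $\delta$ of $-11$, the cubic $F_2-(4-\delta)F_1$ vanishes on $V_{14}$. A subgroup $C_{11}$ has exactly five fixed points on $V_{14}$. At these points $\{q=0\}$ meets $V_{14}$ transversally.*

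*Proof.* The translation group $C_{11}$ has eigenvectors $e_a=(\zeta^{aj})_j$ for $a\in\mathbb F_{11}^*$. By the holomorphic Lefschetz formula it has a fixed point on $V_{14}$. Choose the primitive 11th root $\zeta$ so that $[e_1]\in V_{14}$, and put
$$\alpha=\sum_{j\in\mathcal Q}\zeta^j=\frac{-1+\delta}2 .$$
Set $\gamma_a=\alpha$ for $a\in\mathcal Q$ and $\gamma_a=\bar\alpha$ otherwise. In coordinates $x=\sum u_ae_a$ we have
$$F_1=11\!\!\sum_{a+b+c=0}\!\!u_au_bu_c,\qquad F_2=11\!\!\sum_{a+b+c=0}\!\!\gamma_a\gamma_b\gamma_c\,u_au_bu_c,\qquad q=11\sum u_au_{-a}.$$
The space of invariant cubics has dimension $(220+55\cdot12+110\cdot4)/660=2$, so it is spanned by $F_1$ and $F_2$.

The Pfaffian is an invariant cubic which is singular along $V_{14}$. It is nonzero on $R$, because $R$ contains a vector of rank 6. Being singular at $e_1$, it has no term $u_1^2u_9$. Hence it is proportional to $F=F_2-\alpha^3F_1$, and $\alpha^3=4-\delta$.

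The coefficient of $u_{10}^2u_2$ in $F$ is nonzero, so $[e_{10}]\notin V_{14}$. By the action of $C_5$, the fixed points on $V_{14}$ are exactly the $[e_a]$ with $a\in\mathcal Q$.

The Hessian form of $F$ at $e_1$ is a combination of $u_2u_8$, $u_3u_7$, $u_4u_6$ with nonzero coefficients. Its kernel $\langle e_1,e_5,e_9,e_{10}\rangle$ contains the affine tangent space of $V_{14}$, and so equals it. The differential of $q$ at $e_1$ is nonzero on $e_{10}$. ∎

### 3.5. Conclusion

**Theorem 3.4.** *Let $(V,S)$ be as in Theorem 2.2, and let $D\sim_{\mathbb Q}-2K_V$ be an effective invariant $\mathbb Q$-divisor. Then either $(V,D)$ is klt, or $D=B$ and $(V,B)$ is plt. In both cases every exceptional divisor over $V$ has positive log discrepancy with respect to $(V,D)$.*

*Proof.* Suppose that $(V,D)$ is not klt. Let $c\le1$ be its log canonical threshold, and let $Z_0$ be a minimal lc centre of $(V,cD)$.

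Assume $\dim Z_0\le1$. Equivariant tie-breaking [CS2, §2.4] gives, for arbitrarily small $\varepsilon>0$, an effective invariant $D'\sim_{\mathbb Q}(1+\varepsilon)cD$ with two properties. The pair $(V,D')$ is lc, and its lc centres are exactly the translates of $Z_0$, which are pairwise disjoint. Let $Z$ be their union.

The divisor $L-K_V-D'$ is ample, so Nadel vanishing gives $H^1(V,\mathcal I_Z\otimes L)=0$. If $Z_0$ is a curve, Kawamata's subadjunction [Ka] shows that it is smooth and that $2g-2\le(K_V+D')\cdot Z_0$. Letting $\varepsilon\to0$ gives $2g-2\le\iota d$. So $Z$ is admissible, contrary to Proposition 3.1(b).

Hence every minimal lc centre is a surface, and $(V,cD)$ is plt. The divisor $\lfloor cD\rfloor$ is nonzero and invariant. Proposition 3.1(a) forces $c=1$ and $D=B$. ∎

## 4. The two branch surfaces

Let $(V,S)$ be $(\mathbb P^3,A_7)$ or $(V_{14},L_2(11))$. Since $(V,B)$ is plt and $B$ is an ample Cartier divisor, $B$ is irreducible with at most Du Val singularities. Its minimal resolution is a minimal surface of general type, with $(K^2,c_2)=(128,304)$ or $(28,104)$ respectively.

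By Miyaoka [Mi], such a surface contains at most $\frac29(3c_2-K^2)$ disjoint $(-2)$-curves. So $B$ has at most 174, respectively 63, singular points.

**Proposition 4.1.** *In both cases $B$ is smooth.*

*Proof.* **The group $A_7$.** The stabilizer of a singular point has order at least 15. By Lemma 3.2 it is $C_7\rtimes C_3$, and the point is its unique fixed point. In affine coordinates centred there, $C_7$ has weights $1,2,4$ and the equation of $B$ is invariant. There are no invariant monomials of degree 1 or 2. So the multiplicity is at least 3, which is impossible for a Du Val point.

**The group $L_2(11)$.** The stabilizer of a singular point has order at least 11, so it contains $C_{11}$, $A_4$ or $D_{12}$. Lemma 3.3 excludes $C_{11}$. We show that $A_4$ and $D_{12}$ have no fixed point on $B$ at all. Such a point $[x]$ would satisfy
$$q(x)=0,\qquad F_2(x)=(4-\delta)F_1(x). \tag{3}$$

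*The subgroup $A_4$* has orbits of lengths $1,4,6$ on $\mathbb F_{11}$.

If it acts on $x$ by a nontrivial character, then up to scale $x$ takes each of the values $1,\omega,\bar\omega$ twice and vanishes elsewhere. So $F_1(x)=6$ and $F_2(x)\in\mathbb Q(\omega)$, contrary to (3).

If $x$ is invariant, its values on the three orbits are $(-4b-6c,\,b,\,c)$. The equation $q=0$ becomes $10b^2+24bc+21c^2=0$, so $[x]$ is defined over $\mathbb Q(\sqrt{-66})$. Now (3) forces $F_1(x)=0$. By Vandermonde's determinant, a vector with at most three distinct entries and $\sum x_j=\sum x_j^2=\sum x_j^3=0$ is zero.

*The subgroup $D_{12}$* has orbits of lengths $2,3,6$, both on points and on blocks. Its nontrivial linear characters are real and occur at most once in $R$. The corresponding eigenlines are real, so $q$ does not vanish on them.

Let $x$ be invariant, with values $(a,b,c)$ on the three orbits. Any two points lie in two blocks, and any two blocks meet in two points. It follows that the blocks in the three orbits meet the point orbits in $(2,0,3)$, $(0,1,4)$ and $(1,2,2)$ points. So $y$ has values $(2a+3c,\ b+4c,\ a+2b+2c)$.

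The two solutions of $q=0$ are, with $t=\pm\delta$,
$$x=(9,\,-2-2t,\,-2+t),\qquad y=(12+3t,\,-10+2t,\,1-2t).$$
They give $F_1=198(13+t)$ and $F_2=66(-53+61t)$. Hence $F_2/F_1=(-1+47t)/30$, contrary to (3). ∎

**Corollary 4.2.** *The double cover $X_S\to V$ branched along $B$ is a smooth simply connected Calabi–Yau threefold with $b_2=1$. It carries an action of $S\times C_2$ in which $S$ is symplectic and the covering involution is not.*

*Proof.* The cover is defined in the total space of $-K_V$ by an invariant section of $-2K_V$. This gives the action and the triviality of the canonical class.

The ramification surface is isomorphic to $B$ and is ample in $X_S$. By the Lefschetz theorem, $\pi_1(X_S)=\pi_1(B)=\pi_1(V)=1$, and $H^2(X_S,\mathbb Q)$ injects into $H^2(B,\mathbb Q)$. So the involution acts trivially on $H^2(X_S,\mathbb Q)$, and $b_2=1$. ∎

The Euler numbers $2e(V)-e(B)$ are $-296$ and $-116$. This gives the Hodge numbers stated in the introduction.

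## 5. Classification

We can now show that the Mori reduction changes nothing.

**Proposition 5.1.** *In situation* (∗)*, $S$ is $A_7$ or $L_2(11)$, $m=2$, and $X\to Y$ is the double cover $X_S\to V$.*

*Proof.* Let $\Delta_V$ be the image of $\hat\Delta$ on $V$. Then $\Delta_V\sim_{\mathbb Q}-K_V$, and the pairs $(\hat Y,\hat\Delta)$ and $(V,\Delta_V)$ have the same log discrepancies.

Suppose that $\hat Y\dashrightarrow V$ contracts a prime divisor $E$. Let $A$ be its log discrepancy with respect to $(V,0)$. Since $V$ is terminal and Gorenstein, $A\ge2$. Since $\hat\Delta$ is effective, $A-\operatorname{ord}_E\Delta_V\le1$. Therefore
$$A-\operatorname{ord}_E(2\Delta_V)\le2-A\le0,$$
contrary to Theorem 3.4.

So $\hat Y$ and $V$ are isomorphic in codimension one. Every nonzero effective invariant divisor on $\hat Y$ is then big, and so $\hat Y\to Y$ contracts no divisor either. An invariant ample divisor on $Y$ corresponds to an ample divisor on $V$ with the same section ring. Hence $Y\cong V$ and $\Delta=\Delta_V$.

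In particular $\Delta\ne0$, and its coefficients are at least $\frac12$. So $(V,2\Delta)$ is not klt. By Theorem 3.4, $(V,S)$ is one of the two pairs of Section 4 and $\Delta=\frac12B$.

The cyclic cover $X\to V$ is thus branched only along $B$, with inertia group $C_2$. By purity $X/C_2\to V$ is étale. As $V$ is simply connected, $m=2$. The double cover is determined by $B$, because $\mathrm{Pic}(V)$ is torsion-free. ∎

*Proof of Theorem 1.* Let $S=K/N$ be a large simple section of $G$. Let $m$ be the order of the action of $\sigma$ on the volume form. The group $N'=N\langle\sigma^m\rangle$ is symplectic, and it is normalized by $K$ and $\sigma$. Since $S$ has trivial centre, $K\cap N'=N$.

By Lemma 1.1, $X/N'$ is in situation (∗). Proposition 5.1 shows that $S$ is $A_7$ or $L_2(11)$, that $m=2$, and that $X/N'=X_S$. This proves the list in (1). Corollary 4.2 realizes $A_7$ and $L_2(11)$, and the other three groups are subgroups of $A_7$.

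The cover $X\to X_S$ is étale in codimension one, and $X_S$ is smooth and simply connected. Hence $N'=1$. So $X=X_S$, the automorphism $\sigma$ is the covering involution, and *every section $K/N\cong S$ of $G$ has $N=1$.*

It remains to prove that $G\cong S$. The group $S$ is a section of some composition factor of $G$, and by (1) that factor is isomorphic to $S$. By the italicized statement, $G$ has a subnormal subgroup $S_0\cong S$. Let $Z$ be its centralizer in $G$. Applying the same statement to $(S_0\times Z)/Z$ gives $Z=1$. Distinct conjugates of $S_0$ would commute, so $S_0$ is normal and $G\subset\mathrm{Aut}(S_0)$.

The group $G$ acts faithfully on $V=X/\sigma$. The outer automorphism of $A_7$ exchanges its two four-dimensional projective representations, so it is not realized on $\mathbb P^3$. If $\mathrm{PGL}_2(11)$ acted on $V_{14}$, the normalizer of $C_{11}$ would permute the ten points $[e_a]$ transitively. But only five of them lie on $V_{14}$, by Lemma 3.3. Hence $G=S_0$. ∎

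**Remark 5.2.** A finite group of birational automorphisms of $X$ acts biregularly on an equivariant minimal model. Theorem 1 therefore holds for birational actions, with "birational" in place of "isomorphic".

## 6. Groups of mixed type

We now drop the assumption that a nonsymplectic element centralizes the symplectic subgroup.

**Proposition 6.1.** *Let $\Gamma$ be as in Theorem 2, and let $S$ be a non-abelian composition factor of $\Gamma$. There is a class in $\mathrm{Out}(S)$ such that, for every automorphism $\varphi$ in that class, all simple sections of the fixed group $S^\varphi$ are among the five groups of Theorem 1. If one of them is $A_7$, then $S=A_7$.*

*Proof.* Choose a chief series of $\Gamma$ passing through its symplectic subgroup. By Lemma 1.1 we may divide by a term of this series, and assume that $\Gamma$ has a normal subgroup $S_1\times\dots\times S_k$ with $S_i\cong S$.

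Let $\tau\in\Gamma$ be nonsymplectic, and let $\ell\geq1$ be minimal such that $\tau^\ell$ normalizes $S_1$. We take the class of the automorphism induced by $\tau^\ell$. Every $\varphi$ in this class is induced by $\sigma^\ell$, where $\sigma=s\tau$ for some $s\in S_1$. The map
$$x\longmapsto\prod_{j=0}^{\ell-1}\sigma^jx\sigma^{-j}$$
embeds $S_1^\varphi$ as a symplectic group centralized by the nonsymplectic element $\sigma$. Theorem 1 gives the first assertion.

If $A_7$ occurs, the threefold is $X_{A_7}$. Its Picard group is $\mathbb Z$, and its double cover of $\mathbb P^3$ is given by a complete linear system. So the covering involution commutes with all automorphisms. By Theorem 1 the symplectic subgroup of $\Gamma$ is $A_7$. ∎

*Proof of Theorem 2.* If the class in Proposition 6.1 is trivial, take $\varphi=\mathrm{id}$. Then $S$ is one of the five groups, and each of these has outer automorphisms. This proves the first assertion.

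For the remaining groups under consideration $\mathrm{Out}(S)=C_2$, and the class must be the nontrivial one. For $A_n$ with $n\ge9$, a transposition centralizes a copy of $A_7$, which Proposition 6.1 forbids.

Apart from $M_{12}$, $M_{22}$ and $J_2$, nine sporadic groups have outer automorphisms. Each has an outer involution whose fixed group has the following section [At].

| $S$ | $HS$ | $McL$ | $Suz$ | $He$ | $HN$ | $J_3$ | $O'N$ | $Fi_{22}$ | $Fi_{24}'$ |
|---|---|---|---|---|---|---|---|---|---|
| section | $A_8$ | $M_{11}$ | $J_2$ | $A_7$ | $A_{10}$ | $L_2(17)$ | $J_1$ | $O_8^+(2)$ | $Fi_{23}$ |

Proposition 6.1 excludes all nine. ∎

### Summary and outlook

In the presence of a commuting nonsymplectic automorphism, passing from K3 surfaces to Calabi–Yau threefolds adds exactly two simple groups, and each determines its threefold.

This is not a full analogue of Mukai's theorem. We do not list the solvable groups, nor the threefolds on which $A_5$, $L_2(7)$ or $A_6$ acts. Proposition 6.1 leaves open $A_8$, three sporadic groups and some groups of Lie type, such as $L_2(q)$ inside $\mathrm{PGL}_2(q)$. If there is no nonsymplectic automorphism, every finite quotient is again Calabi–Yau and the method does not apply.

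## References

[At] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, *Atlas of Finite Groups*, Oxford, 1985.

[BCDP] J. Blanc, I. Cheltsov, A. Duncan, Yu. Prokhorov, *Finite quasisimple groups acting on rationally connected threefolds*, arXiv:1809.09226.

[BH] S. Brandhorst, T. Hofmann, *Finite subgroups of automorphisms of K3 surfaces*, Forum Math. Sigma 11 (2023).

[CS1] I. Cheltsov, C. Shramov, *Five embeddings of one simple group into the space Cremona group*, Trans. Amer. Math. Soc. 366 (2014).

[CS2] I. Cheltsov, C. Shramov, *Cremona Groups and the Icosahedron*, CRC Press, 2016.

[Fr] K. Frantzen, *K3-surfaces with special symmetry*, Dissertation, Bochum, 2008, arXiv:0902.3761.

[Fu] S. Fuentes, *Almost simple subgroups of the space Cremona group*, arXiv:2610.31628.

[Ka] Y. Kawamata, *Subadjunction of log canonical divisors II*, Amer. J. Math. 120 (1998).

[Le] N.-H. Lee, *Calabi–Yau threefolds with non-Gorenstein involutions*, arXiv:2111.11125.

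[Mi] Y. Miyaoka, *The maximal number of quotient singularities on surfaces with given numerical invariants*, Math. Ann. 268 (1984).

[Mu] S. Mukai, *Finite groups of automorphisms of K3 surfaces and the Mathieu group*, Invent. Math. 94 (1988).

[OY] K. Oguiso, X. Yu, *Automorphism groups of smooth quintic threefolds*, arXiv:1504.05011.

[Pr] Yu. Prokhorov, *Simple finite subgroups of the Cremona group of rank 3*, J. Algebraic Geom. 21 (2012).

[Re] M. Reid, *Young person's guide to canonical singularities*, Proc. Sympos. Pure Math. 46 (1987).

[ST] G. C. Shephard, J. A. Todd, *Finite unitary reflection groups*, Canad. J. Math. 6 (1954).

[Vi] E. Viehweg, *Canonical divisors and the additivity of the Kodaira dimension for morphisms of relative dimension one*, Compositio Math. 35 (1977).
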